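\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ia}{\mathcal I_\alpha}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}

\title{The critical charge for liquid drops with Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study conducting drops in $\R^3$ whose energy is the sum of a perimeter term, the Willmore energy and a Riesz capacitary term of order $\alpha$. For $0<\alpha\le2$, which includes the Coulomb case, we find the exact charge up to which balls are the only minimizers for every surface tension. Above this charge, and without surface tension, no minimizer exists. For $2<\alpha<3$ we obtain the same threshold near both ends of the interval, and two-sided bounds in between. The main tool is an explicit reverse isoperimetric inequality for surfaces with Willmore energy below $8\pi$.
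\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since Rayleigh \cite{Ray}, a charged conducting drop has been described by the sum of its surface area and its electrostatic energy. Goldman, Novaga and Ruffini showed in \cite{gnrI} that this energy has no volume-constrained minimizer for any positive charge. In \cite{GNR} they added a bending term and proved that balls are then the only minimizers when the charge is small. Their argument goes through the existence and regularity of minimizers. It gives no value for the admissible charge and does not address large charges.

Exact thresholds are known for some related models without bending energy: see \cite{MNR} for flat drops and \cite{LS} for the kernel $|x|^{1-d}$ in $\R^d$. In this paper we determine the threshold for the model of \cite{GNR}.

\subsection{Notation and main results}
A \emph{smooth set} is the closure of a nonempty bounded open subset of $\R^3$ with smooth boundary. Its topology is arbitrary. We write $A\les B$ or $A=O(B)$ when $|A|\le CB$ for a universal constant $C$. In particular, $C$ does not depend on $\alpha$.

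For $\alpha\in(0,3)$ and $\lambda,Q\ge0$, let
\[
\F_{\lambda,Q}(E)=\lambda P(E)+W(E)+Q^2\Ia(E).
\]
Here $P$ is the perimeter, $W(E)=\int_{\partial E}h^2$ with $h$ the average of the principal curvatures, and
\[
\Ia(E)=\min_\mu\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{3-\alpha}},
\]
where $\mu$ ranges over probability measures on $E$. Given $m>0$, we study
\begin{equation}\label{prob}
\min\{\F_{\lambda,Q}(E):\ E\text{ smooth},\ |E|=m\}.
\end{equation}
With $R$ defined by $|B_R|=m$, we set
\[
Q_*^2=\frac{4\pi R^{3-\alpha}}{\Ia(B_1)},\qquad\text{where}\qquad
\Ia(B_1)=\begin{cases}\frac2{\sqrt\pi}\,\Gamma(\frac\alpha2)\,\Gamma(\frac{5-\alpha}2)&\text{if }\alpha\le2,\\[2pt]
2^{\alpha-2}/(\alpha-1)&\text{if }\alpha\ge2,\end{cases}
\]
see \cite{Lan}. In the Coulomb case $\alpha=2$ this gives $Q_*^2=4\pi R$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2]$ and $m>0$.
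\begin{enumerate}
\item[(i)] If $Q\le Q_*$, then for every $\lambda\ge0$ the minimizers of \eqref{prob} are exactly the balls of volume $m$.
\item[(ii)] If $Q>Q_*$ and $\lambda=0$, then the infimum in \eqref{prob} equals $8\pi$ and is not attained.
\end{enumerate}
\end{theorem}

For the remaining exponents we prove the following.

\begin{theorem}\label{thm:large}
There is a universal $\eps>0$ such that Theorem \ref{thm:main} also holds for $\alpha\in(2,2+\eps)\cup(3-\eps,3)$. Moreover, for every $\alpha\in(2,3)$, the conclusion of {\rm(i)} holds if $Q\le\eps Q_*$, and the conclusion of {\rm(ii)} holds if $Q\ge1.04\,Q_*$ and $\lambda=0$.
\end{theorem}

The small-charge result \cite[Theorem 1.4]{GNR} is stated for $\alpha\in[2,3)$, while the capacity estimates quoted at the end of its proof concern $\alpha\in(0,2]$. The two theorems above cover both ranges.

We do not use any existence or regularity theory for \eqref{prob}. Instead we prove directly that
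\begin{equation}\label{key}
\frac{W(E)}{4\pi}+\frac{\Ia(E)}{\Ia(B_R)}>2\qquad\text{if $|E|=|B_R|$ and $E$ is not a ball.}
\end{equation}
The value $2$ is attained by the ball and approached by large thin shells. The geometric ingredient is the following inequality.

\begin{theorem}\label{thm:iso}
Every smooth set $E$ satisfies
\[
\frac{W(E)}{4\pi}+\frac{(36\pi|E|^2)^{1/3}}{P(E)}\ge2 .
\]
\end{theorem}

Near the sphere, a linear bound for the isoperimetric deficit by the Willmore deficit is due to R\"oger and Sch\"atzle \cite{RS}. Area bounds for $W<8\pi$ appear in \cite{GNRog}. Blatt \cite{Bla} proved $|E|\ge c\,(8\pi-W)^9P^{3/2}$ and asked for a more direct argument and a sharper estimate. The constants in these results are not explicit. Theorem \ref{thm:iso} lowers the exponent $9$ to $3/2$, with a constant for which balls give equality.

We prove Theorem \ref{thm:iso} in Section \ref{sec:iso}, by combining Simon's monotonicity identity with a solid angle identity and a rearrangement on spheres. For $\alpha\le2$, inequality \eqref{key} then follows from test functions depending on the distance to $\partial E$. This is the method of parallel surfaces of \cite{PS}; see \cite{BM} for another bound on the Newtonian capacity in terms of $P$ and $W$. For $\alpha>2$ the capacity is associated with a Sobolev norm of order larger than one, and we use instead the resolvent of the Laplacian on $\partial E$.

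\begin{remark}
We expect Theorem \ref{thm:main} to hold for all $\alpha\in(0,3)$, but we do not prove this. For $\alpha\in(2,3)$ we establish \eqref{key} both for small and for large Willmore deficit. We can show that these two ranges overlap only when $\alpha$ is close to $2$ or to $3$.
\end{remark}

\section{The reverse isoperimetric inequality}\label{sec:iso}

By scaling, we assume in the rest of the paper that $|E|=|B_1|$. We write $\Sigma=\partial E$, denote by $\nu$ the outer normal, and set
\[
a=\frac{P(E)}{4\pi}\ge1,\qquad w=\frac{W(E)}{4\pi}=1+\delta .
\]
Each component of $\Sigma$ contributes at least $4\pi$ to $W$, with equality only for round spheres. Thus $\delta>0$ unless $E$ is a ball, and $\Sigma$ is connected if $\delta<1$. In this notation Theorem \ref{thm:iso} reads
\begin{equation}\label{iso}
a(1-\delta)\le1 .
\end{equation}

\subsection{Preliminaries}
For distinct $x,y\in\Sigma$ let
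\[
k(x,y)=\frac{2(x-y)\cdot\nu(x)}{|x-y|^2},\qquad J(y)=\int_E\frac{dx}{|x-y|^2}.
\]
Since $\Sigma$ is smooth, $k$ is bounded. The first identity below is a form of the monotonicity formula of \cite{Sim}.

\begin{lemma}\label{lem:id}
For every $y\in\Sigma$, integrating in $x$,
\[
\int_\Sigma\big(h(x)-k(x,y)\big)^2=4\pi\delta,\qquad
\int_\Sigma k(x,y)k(y,x)=4\pi,\qquad
\int_\Sigma k(x,y)=2J(y).
\]
Moreover, if $0\in\Sigma$, then
\begin{equation}\label{kJ}
\int_\Sigma k(x,0)J(x)=\int_E\int_E\frac{(|x|^2-|y|^2)^2}{|x-y|^4|x|^2|y|^2}\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Take $y=0$ and $V(x)=2x/|x|^2$. Then $V\cdot\nu=k$, $\dv_\Sigma V=k^2$ and $\dv V=2|x|^{-2}$. The tangential divergence theorem on $\Sigma\setminus B_r$ gives, as $r\to0$,
\[
\int_\Sigma k^2=2\int_\Sigma hk-4\pi .
\]
This is the first identity. The divergence theorem in $E$ gives the third.

The product $k(x,0)k(0,x)$ is the normal component of the divergence-free field $-4(x\cdot\nu(0))\,x/|x|^4$. Its integral over $\Sigma\setminus B_r$ therefore equals the flux of this field through $E\cap\partial B_r$. As $r\to0$ this flux tends to $4\int_{\bS^2}(\xi\cdot\nu(0))_-\,d\mathcal H^2(\xi)=4\pi$.

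For a smooth field $Y$, the divergence theorem and symmetrization in $(x,y)$ give
\[
\int_\Sigma J\,Y\cdot\nu=\int_E\int_E\left(\frac{\dv Y(x)+\dv Y(y)}{2|x-y|^2}-\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^4}\right),
\]
as one sees by first regularizing $|x-y|^{-2}$. We apply this to $Y=2x/(r^2+|x|^2)$. Since $|\dv Y|\le6|x|^{-2}$ and $|Y(x)-Y(y)|\le2|x-y|/(|x||y|)$, dominated convergence as $r\to0$ shows that the formula holds for $Y=V$. Then \eqref{kJ} follows from
\[
(V(x)-V(y))\cdot(x-y)=|x-y|^2\Big(\frac1{|x|^2}+\frac1{|y|^2}\Big)-\frac{(|x|^2-|y|^2)^2}{|x|^2|y|^2}.\qedhere
\]
\end{proof}

Let $\sigma$ be the uniform probability measure on $\bS^2$. For $q\in(0,1)$ and $\xi,\eta\in\bS^2$ set
\[
\Pi_q(\xi,\eta)=\frac{(1-q^2)^2}{|\xi-q\eta|^4}.
\]

\begin{lemma}\label{lem:cap}
If $A,A'\subset\bS^2$ are measurable and $\sigma(A)=(1-c)/2$, then
\[
\int_{A'}\int_A(\Pi_q-1)\,d\sigma(\xi)\,d\sigma(\eta)\le\frac q4(1-c^2).
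\]
\end{lemma}

\begin{proof}
The function $\Pi_q(\cdot,\eta)$ is the boundary Jacobian of a M\"obius map of the unit ball sending $q\eta$ to $0$. It thus has mean one, and we may assume $|c|<1$.

By the rearrangement inequality of \cite{BT}, the integral over $A\times A'$ of an increasing function of $\xi\cdot\eta$ does not decrease when $A,A'$ are replaced by concentric caps of the same measures. So we may take $A=\{\xi_3>c\}$ and $A'=\{\eta_3>c'\}$.

Let $d$ be the signed hyperbolic distance, in the Poincar\'e ball, from $q\eta$ to the plane bounded by $\partial A$. Then $\int_A\Pi_q\,d\sigma(\xi)=(1+\tanh d)/2$ and $\sinh d=u/\ell$, where
\[
u=2q\eta_3-c(1+q^2),\qquad \ell=(1-q^2)\sqrt{1-c^2}.
\]
The integral in the statement is therefore
\[
\frac14\int_{c'}^1\Big(\frac u{\sqrt{u^2+\ell^2}}+c\Big)d\eta_3
=\frac1{8q}\Big[\sqrt{u^2+\ell^2}+cu\Big]_{\eta_3=c'}^{\eta_3=1}.
\]
At $\eta_3=1$ we have $\sqrt{u^2+\ell^2}=1+q^2-2qc$, so the expression in brackets equals $(1+q^2)(1-c^2)$. For every $u$ it is at least $\ell\sqrt{1-c^2}=(1-q^2)(1-c^2)$. The claim follows.
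\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}
Let $\vartheta$ be the area measure of $\Sigma$ divided by $4\pi a$. Set
\[
b(x)=\int k(x,z)\,d\vartheta(z),\qquad j(y)=\int k(z,y)\,d\vartheta(z)=\frac{J(y)}{2\pi a},
\]
and let $\bar k$ be the common mean of $b$ and $j$. The kernel $k_0(x,y)=k(x,y)-b(x)-j(y)+\bar k$ has mean zero in each variable. Hence the three terms on the right of
\[
k(x,y)-h(x)=k_0(x,y)+\big(j(y)-\bar k\big)+\big(b(x)-h(x)\big)
\]
are orthogonal in $L^2(\vartheta\otimes\vartheta)$. The first two identities of Lemma \ref{lem:id} give
\[
\frac\delta a\ge\iint k_0^2+\int j^2-\bar k^2,\qquad
\frac1a=\iint k_0(x,y)k_0(y,x)+2\int bj-\bar k^2,
\]
where all integrals are taken with respect to $\vartheta$. Subtracting and using the Cauchy--Schwarz inequality, we get $(1-\delta)/a\le\int(2bj-j^2)$. By Fubini's theorem this can be written as
\begin{equation}\label{Theta}
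a(1-\delta)\le\int\Theta\,d\vartheta,\qquad
\Theta(z)=\frac1{4\pi^2}\Big(\int_\Sigma k(x,z)J(x)\,d\mathcal H^2(x)-J(z)^2\Big).
\end{equation}

It remains to show that $\Theta(z)\le1$. We may take $z=0$. Let $A_r=\{\xi\in\bS^2:r\xi\in E\}$ and write $\sigma(A_r)=(1-c(r))/2$. The volume constraint reads $\int_0^\infty(1-c)r^2dr=2/3$. We use \eqref{kJ}, restrict by symmetry to $|y|<|x|$, and put $x=r\xi$, $y=qr\eta$. By Lemma \ref{lem:cap},
\[
\Theta(0)=8\int_0^\infty\!\!\int_0^1\Big(\int_{A_{qr}}\int_{A_r}(\Pi_q-1)\,d\sigma\,d\sigma\Big)r\,dq\,dr
\le\int_0^\infty(1-c^2)\,r\,dr .
\]
For $c\le1$ we have $1-c^2-(1-c)r=(1-c)(1+c-r)\le(1-r/2)_+^2$. Therefore
\[
\Theta(0)\le\frac23+\int_0^2\Big(1-\frac r2\Big)^2r\,dr=1 .
\]
Together with \eqref{Theta} this proves \eqref{iso}.\qed

\section{The case $\alpha\le2$}

Let $d$ be the signed distance to $\Sigma$, negative in $E$. Since $|E|=|B_1|$, we have $d\ge-1$. Set $M=\frac1{4\pi}\int_\Sigma h$.

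\begin{lemma}\label{lem:par}
For every Borel function $g\ge0$,
\begin{equation}\label{par}
\frac1{4\pi}\int_{\R^3}g(d)\,dx\le\int_\R g(t)(a+2Mt+wt^2)\,dt .
\end{equation}
If $0<\delta<1$ and $N=(1-\delta)^{-1}$, then
\begin{equation}\label{N}
a\le N,\qquad w<N,\qquad 0\le N-M\le\tfrac73(N-1).
\end{equation}
\end{lemma}

\begin{proof}
A point where $d=t$ can be written as $x+t\nu(x)$, with $x\in\Sigma$ and $1+t\kappa_i(x)\ge0$ for both principal curvatures. There the Jacobian of $(x,t)\mapsto x+t\nu(x)$ is $(1+t\kappa_1)(1+t\kappa_2)\le(1+th)^2$. The area formula gives \eqref{par}.

The bound $a\le N$ is \eqref{iso}, and $w<N$ is clear. Hence $M\le\sqrt{aw}\le N$. Finally, the Brunn--Minkowski inequality gives $|\{0<d<1\}|\ge7|B_1|$. By \eqref{par} we get $a+M+w/3\ge7/3$, so that $M\ge1-\frac43(N-1)$.
\end{proof}

\begin{proposition}\label{prop:small}
Inequality \eqref{key} holds for every $\alpha\in(0,2]$.
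\end{proposition}

\begin{proof}
We may assume $0<\delta<1$, and must show that $\Ia(B_1)/\Ia(E)<N$. Let $s=\alpha/2$, and suppose first that $s<1$.

We use the variational characterization of capacity \cite{Lan} together with the extension theorem of \cite{CS}. There is $c_s>0$ such that
\[
\frac1{\Ia(E)}\le c_s\int_{\R^3\times(0,\infty)}y^{1-2s}|\nabla U|^2
\]
for every continuous $U$ of finite energy which vanishes at infinity and equals $1$ on $E\times\{0\}$. Equality holds for the extension of the capacitary potential. For $B_1$ this extension is the classical ellipsoidal solution $U_0(|x|,y)$, given by
\[
U_0(r,y)=c\int_\tau^\infty t^{s-1}(1+t)^{-3/2}dt,\qquad\text{where}\quad\frac{r^2}{1+\tau}+\frac{y^2}\tau=1 .
\]
Let $e(r)$ be the multiple of $\int_0^\infty y^{1-2s}|\nabla U_0(r,y)|^2dy$ for which $\int_0^\infty r^2e=1$. The choice $U(x,y)=U_0(1+d(x),y)$ yields
\begin{equation}\label{test}
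\frac{\Ia(B_1)}{\Ia(E)}\le\frac1{4\pi}\int_{\R^3}e(1+d)\,dx .
\end{equation}

At fixed $r$ we have $|\nabla\tau|^2dy=2\tau\,d\tau/y$. Substituting $u=1/(1+\tau)$ we obtain
\[
e(r)=c'\int_0^{\min(1,r^{-2})}u^{2-s}(1-u)^{s-1}(1-ur^2)^{-s}du .
\]
In particular $e$ is increasing on $[0,1)$. Integrating first in $r$, we find for $n=0,1,2$ and $\rho=(n+1)/2$,
\[
\int_0^\infty r^ne=\frac{c'}2\Gamma(s)\Gamma(1-s)\frac{\Gamma(3-s-\rho)\Gamma(\rho)}{\Gamma(3-\rho)\Gamma(\rho+1-s)},
\qquad e(0)=\frac{c'}2\Gamma(s)\Gamma(3-s).
\]
With $\beta=3/2-s$, the normalization of $e$ thus gives
\begin{equation}\label{mom}
\int_0^\infty re=\beta,\qquad\int_0^\infty e=\frac43\beta^2,\qquad e(0)=\beta(2-s)(1-s).
\end{equation}
For $s=1$ we test the Dirichlet integral with $(1+d_+)^{-1}$. Then \eqref{test} and \eqref{mom} still hold, with $e(r)=r^{-4}\chi_{\{r>1\}}$.

Define $g(t)=e(1+t)-e(0)\chi_{\{t<0\}}$ for $t\ge-1$, and $g(t)=0$ otherwise. Then $g\ge0$. By \eqref{mom}, its moments $\gamma_n=\int t^ng$ satisfy
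\[
\frac{e(0)}3+\gamma_0+2\gamma_1+\gamma_2=1,\qquad
\gamma_1=\beta-\frac43\beta^2+\frac{e(0)}2=\frac{\beta s(3s-1)}6 .
\]
By \eqref{test} and \eqref{par}, we have $\Ia(B_1)/\Ia(E)\le e(0)/3+\gamma_0a+2\gamma_1M+\gamma_2w$. Since $\gamma_0,\gamma_2>0$, the first two bounds in \eqref{N} give
\[
N-\frac{\Ia(B_1)}{\Ia(E)}>\frac{e(0)}3(N-1)+2\gamma_1(N-M).
\]
If $s\ge1/3$, both terms on the right are nonnegative. If $s<1/3$, then $2\gamma_1\ge-\beta/36$ and $e(0)\ge\beta$. By \eqref{N}, the right-hand side is then at least $\beta(\frac13-\frac7{108})(N-1)>0$.
\end{proof}

\section{The case $\alpha>2$}

In this section $p=3-\alpha\in(0,1)$, so that $\Ia(B_1)=2^{-p}/(1-p/2)\le1$.

\subsection{A global estimate}
We use the following theorem of Topping \cite{Top}, in the form given in \cite[Theorem 2.4, (1.9) and (2.1)]{FM}. If $E$ is a connected smooth set and $\mathrm{wid}(\xi)$ is its width in the direction $\xi$, then
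\begin{equation}\label{width}
\frac12\int_{\bS^2}\mathrm{wid}\,d\sigma\le\frac1{4\pi}\int_\Sigma|h| .
\end{equation}

\begin{proposition}\label{prop:far}
Let $\kappa(p)=\frac2{\sqrt\pi}\Gamma(\frac{3-p}2)\Gamma(1+\frac p2)$. If $\delta<1$, then
\[
\frac{\Ia(E)}{\Ia(B_1)}\ge\frac{\kappa(p)}{\sqrt{1-\delta^2}}\,(1-\delta).
\]
\end{proposition}

\begin{proof}
We average over projections, as in \cite{Mat}, using $|x|^{-p}=(1-p)\int|x\cdot\xi|^{-p}d\sigma(\xi)$. The equilibrium density of $[-1,1]$ for the kernel $|t|^{-p}$ is proportional to $(1-t^2)^{(p-1)/2}$, and its energy is $\kappa(p)/(1-p)$; see \cite{Lan}. By Jensen's inequality and \eqref{width},
\[
\Ia(E)\ge\kappa(p)\int\Big(\frac{\mathrm{wid}}2\Big)^{-p}d\sigma\ge\kappa(p)(aw)^{-p/2}\ge\kappa(p)(aw)^{-1/2}.
\]
We conclude by \eqref{iso} and $\Ia(B_1)\le1$.
\end{proof}

\subsection{A decomposition of the kernel}
For $\omega>0$ let $G_\omega(\xi\cdot\eta)$ be the kernel of $(\omega-\Delta_{\bS^2})^{-1}$ with respect to $\sigma$. It is positive, has mean $1/\omega$, and solves $((1-t^2)G_\omega')'=\omega G_\omega$ on $[-1,1)$. Hence
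\begin{equation}\label{series}
G_\omega(t)=\sum_{n\ge0}c_n\Big(\frac{1+t}2\Big)^n,\qquad c_{n+1}=\frac{n(n+1)+\omega}{(n+1)^2}\,c_n>0 .
\end{equation}
Set
\[
\beta_\omega=(1-t)G_\omega'=\frac\omega{1+t}\int_{-1}^tG_\omega,\qquad
\tilde\beta_\omega=(1-t)^2G_\omega''=\beta_\omega+(1-t)\beta_\omega'.
\]
By \eqref{series}, $\beta_\omega$ is increasing and convex. Since $\beta_\omega(1^-)=1$, it follows that
\begin{equation}\label{beta}
0<\omega G_\omega(-1)\le\beta_\omega\le\tilde\beta_\omega\le1 .
\end{equation}

\begin{lemma}\label{lem:dec}
Let $K(t)=(2-2t)^{-p/2}/\Ia(B_1)$. There is a probability measure $\varrho$ on $(0,\infty)$ such that
\[
K=\int\omega G_\omega\,d\varrho,\qquad
\int\frac\omega{\omega+2}\,d\varrho=\frac p{4-p},\qquad
\int\omega G_\omega(-1)\,d\varrho=1-\frac p2 .
\]
\end{lemma}

\begin{proof}
Let $\gamma=(1-p)/2$ and $\Phi(\zeta)=\Gamma(\zeta-\gamma)/\Gamma(\zeta+1+\gamma)$. On spherical harmonics of degree $l$, the kernel $K(\xi\cdot\eta)$ has eigenvalue
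\[
K_l=\prod_{i=0}^{l-1}\frac{i+p/2}{i+2-p/2}=\frac{\Phi(l+1/2)}{\Phi(1/2)}.
\]
In $\{\operatorname{Re}\zeta\ge0\}$ the function $\Phi$ decays like $|\zeta|^{-1-2\gamma}$. Its only pole there is $\zeta=\gamma$, with residue $r_0>0$. By the reflection formula,
\[
\Phi(iy)=\frac{\pi}{\sin(\pi(iy-\gamma))\,|\Gamma(1+\gamma+iy)|^2},
\]
which has negative imaginary part for $y>0$. Cauchy's formula in the variable $\zeta^2\in\mathbb C\setminus(-\infty,0]$ gives
\[
\Phi(\zeta)=\frac{2\gamma r_0}{\zeta^2-\gamma^2}+\frac2\pi\int_0^\infty\frac{y\,|\operatorname{Im}\Phi(iy)|}{\zeta^2+y^2}\,dy .
\]
Since $(l+1/2)^2=l(l+1)+1/4$ and $\gamma<1/2$, there is a positive measure $\varrho$ on $(0,\infty)$ with
\[
K_l=\int\frac\omega{\omega+l(l+1)}\,d\varrho\qquad\text{for all }l\ge0.
\]
The case $l=0$ shows that $\varrho$ is a probability measure, and $l=1$ gives the second identity. The integrable functions $K$ and $\int\omega G_\omega\,d\varrho$ have the same Legendre coefficients. Both are increasing and $K$ is continuous, so they agree on $(-1,1)$. Letting $t\downarrow-1$ gives the last identity.
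\end{proof}

\subsection{Sets with small Willmore deficit}

\begin{proposition}\label{prop:near}
There is a universal $\delta_0\in(0,1)$ such that \eqref{key} holds for every $\alpha\in(2,3)$ whenever $0<\delta\le\delta_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Passing to $\bS^3$.}
Closed surfaces of positive genus have Willmore energy at least $2\pi^2$ by \cite{MN}. So $\Sigma$ is a topological sphere, and its traceless second fundamental form satisfies $\int_\Sigma|A^\circ|^2=8\pi\delta$. By \cite{DM}, a translate of $a^{-1/2}\Sigma$ has a parametrization over $\bS^2$ whose $W^{2,2}$ distance from the identity is $O(\|A^\circ\|_{L^2})$. Since $a=1+O(\delta)$ by \eqref{iso}, we may assume that $0\in E$ and $|x|=1+O(\sqrt\delta)$ on $\Sigma$.

Let $S\subset\bS^3$ be the image of $\Sigma$ under $x\mapsto X=(2x,|x|^2-1)/(1+|x|^2)$. Until the end of the proof, $\nu$, $h$, $\nabla$ and $\Delta$ refer to $S\subset\bS^3$. Integrals with no indicated measure are taken over $S$, with respect to the area divided by $4\pi$. Set
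\[
z=X_4=O(\sqrt\delta),\qquad n=\nu_4,\qquad v=\int h^2,\qquad Z=\int z^2,\qquad D=\frac12\int|\nabla z|^2-Z .
\]
We have $\Delta X=-2X-2h\nu$ and $|\nabla z|^2=1-z^2-n^2$. The conformal invariance of $W$ gives $\int1=1+\delta-v$.

The fluxes of $x/|x|^3$ and of $x$ through $\Sigma$ both equal $4\pi$. On $S$ this reads
\begin{equation}\label{flux}
\int n(1-z^2)^{-3/2}=1,\qquad\int n(1-z)^{-3}=1 .
\end{equation}
The first identity gives $v+\int(1-n)=\delta+\frac32\int nz^2+O(\delta^2)$. Both terms on the left are nonnegative, so
\begin{equation}\label{tilt}
v+\int(1-n)\les\delta,\qquad\int(1-n)=\delta-v+\tfrac32Z+O(\delta^2).
\end{equation}
Subtracting the two identities in \eqref{flux}, we then obtain
\begin{equation}\label{mean}
\int z=-\tfrac32Z+O(\delta^{3/2}).
\end{equation}

Since $1-n^2\le2(1-n)$, \eqref{tilt} implies $\int|\nabla z|^2\les\delta$ and $D\le\delta-v+O(\delta^2)$. An integration by parts also gives $D=\int zhn\les\sqrt{\delta v}$. We use the second bound on $D$ when $v/\delta$ is below a small universal constant, and the first one otherwise. For $\delta_0$ small this yields a universal $c\in(0,1)$ such that
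\begin{equation}\label{D}
D\le(1-c)\delta .
\end{equation}

As $\alpha>2$, the equilibrium measure $\mu$ of $E$ is carried by $\Sigma$; see \cite{Lan}. We regard it as a measure on $S$, and set $f=(1-z)^{-p/2}$ and $\tilde\mu=\mu/f$. From $|X-Y|^2=(1-X_4)(1-Y_4)|x-y|^2$ we get
\begin{equation}\label{kelvin}
\frac{\Ia(E)}{\Ia(B_1)}=\iint K(X\cdot Y)\,d\tilde\mu\,d\tilde\mu,\qquad\int f\,d\tilde\mu=1 .
\end{equation}

\emph{Step 2. The kernel $G_\omega$ is almost a Green function on $S$.}
Fix $Y\in S$. Let $t=X\cdot Y$ and $k=-\nu(X)\cdot Y/(1-t)$, which is bounded on $S\times S$. Then
\[
|\nabla t|^2=1-t^2-(1-t)^2k^2,\qquad\Delta t=-2t+2(1-t)hk .
\]
Since $\beta_\omega(1^-)=1$, we obtain in the sense of distributions
\begin{equation}\label{green}
(\omega-\Delta)G_\omega(t)=\mathrm{Dirac}_Y+R_\omega(\cdot,Y),\qquad R_\omega=\tilde\beta_\omega k^2-2\beta_\omega hk .
\end{equation}
The same computation gives $\Delta\log(1-t)=\mathrm{Dirac}_Y-1+k^2-2hk$. Integrating this, we find $\int(h-k)^2=\delta$.

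By \eqref{beta}, $R_\omega\ge\omega G_\omega(-1)(h-k)^2-h^2$ and $|R_\omega|\le k^2+2|hk|$. Hence, uniformly in $Y$ and $\omega$,
\begin{equation}\label{R}
\int R_\omega(\cdot,Y)\ge\omega G_\omega(-1)\,\delta-v,\qquad\int|R_\omega(\cdot,Y)|\les\delta .
\end{equation}

\emph{Step 3. A lower bound for each $\omega$.}
Set
\[
\eta_\omega=\frac{4-p}p\,\frac\omega{\omega+2},\qquad
\varphi_\omega=1+\eta_\omega(f-1),\qquad
\psi_\omega^0=\varphi_\omega-\omega^{-1}\Delta\varphi_\omega .
\]
We have $p\eta_\omega\le4$ and $p\eta_\omega/\omega\le2$. Moreover,
\[
f=1+\frac p2z+\frac{p(p+2)}8z^2+O(p|z|^3),\qquad\nabla f=\frac p2\big(1+O(|z|)\big)\nabla z,
\]
and $|\Delta f|\les p(|z|+|h|+|\nabla z|^2)$. Therefore
\[
\|\varphi_\omega-1\|_{L^\infty}+\|\psi^0_\omega-1\|_{L^1}\les\sqrt\delta .
\]

By \eqref{R}, the operator $T_\omega\psi=\int R_\omega(\cdot,Y)\psi(Y)$ has norm $O(\delta)$ on $L^1(S)$. For $\delta_0$ small, the equation $\psi_\omega+T_\omega\psi_\omega=\psi_\omega^0$ thus has a solution with $\|\psi_\omega-1\|_{L^1}\les\sqrt\delta$. This solution is bounded, because $R_\omega$ is.

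By \eqref{green}, the function $\int\omega G_\omega(X\cdot Y)\psi_\omega(Y)$ has the same image as $\varphi_\omega$ under $\omega-\Delta$, and so it equals $\varphi_\omega$. By \eqref{series}, the kernel $G_\omega(X\cdot Y)$ is positive semidefinite on $\bS^3$. Applying this to $\tilde\mu-\psi_\omega$, we get
\begin{equation}\label{dual}
\iint\omega G_\omega\,d\tilde\mu\,d\tilde\mu\ge2\int\varphi_\omega\,d\tilde\mu-\int\varphi_\omega\psi_\omega .
\end{equation}
Using \eqref{R}, the identity $\int1=1+\delta-v$ and the bounds above, we estimate the last term:
\begin{align*}
\int\varphi_\omega\psi_\omega
&=\int\big(\varphi_\omega^2+\omega^{-1}|\nabla\varphi_\omega|^2\big)-\iint\varphi_\omega(X)R_\omega(X,Y)\psi_\omega(Y)\\
&=\int\big(\varphi_\omega^2+\omega^{-1}|\nabla\varphi_\omega|^2\big)-\iint R_\omega+O(\delta^{3/2})\\
&\le1+\big(1-\omega G_\omega(-1)\big)\delta+2\eta_\omega\int(f-1)
+\frac{p^2\eta_\omega^2}4\Big(\frac{\omega+2}\omega Z+\frac2\omega D\Big)+O(\delta^{3/2}).
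\end{align*}

\emph{Step 4. Integration in $\omega$.}
Lemma \ref{lem:dec} and Jensen's inequality give
\[
\int\eta_\omega\,d\varrho=1,\qquad
\int\eta_\omega^2\,\frac{\omega+2}\omega\,d\varrho=\frac{4-p}p,\qquad
\int\frac{2\eta_\omega^2}\omega\,d\varrho=\frac{4-p}p-\int\eta_\omega^2\,d\varrho\le\frac{4-2p}p .
\]
In particular $\int\varphi_\omega\,d\varrho=f$. By \eqref{mean},
\[
2\int(f-1)=-\frac{p(4-p)}4Z+O(\delta^{3/2}).
\]
We insert the bound of Step 3 into \eqref{dual} and integrate against $\varrho$. The terms containing $Z$ cancel. By \eqref{kelvin}, \eqref{D} and Lemma \ref{lem:dec}, we are left with
\[
\frac{\Ia(E)}{\Ia(B_1)}\ge1-\frac p2\delta-\frac{p(2-p)}2(1-c)\delta-C\delta^{3/2}
\ge1-\Big(1-\frac c2\Big)\delta-C\delta^{3/2}.
\]
For $\delta_0$ small this is larger than $1-\delta$, which is \eqref{key}.
\end{proof}

\section{Proof of the main results}

We first recall the competitor used in \cite{GNRog}. Let $E_r$ be the spherical shell with inner radius $r$ and volume $|B_1|$, so that $W(E_r)=8\pi$. For fixed $L$ we have $\sup_x|E_r\cap B_L(x)|\to0$ as $r\to\infty$. The kernel is locally integrable, so testing with the uniform measure on $E_r$ gives $\limsup_r\Ia(E_r)\le L^{\alpha-3}$. Hence $\Ia(E_r)\to0$, and for all $Q$ and $\alpha$,
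\begin{equation}\label{shell}
\inf_{|E|=|B_1|}\F_{0,Q}(E)\le8\pi .
\end{equation}

In what follows we write $\theta=Q^2/Q_*^2$ and $\iota=\Ia(E)/\Ia(B_1)>0$. Then
\[
\F_{0,Q}(E)=4\pi(1+\delta+\theta\iota),
\]
and \eqref{key} reads $\delta+\iota>1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta\le1$ and suppose that $E$ is not a ball. By Proposition \ref{prop:small},
\begin{equation}\label{final}
\frac{\F_{0,Q}(E)-\F_{0,Q}(B_1)}{4\pi}=(1-\theta)\delta+\theta(\delta+\iota-1)>0 .
\end{equation}
Since $P(E)\ge P(B_1)$, this proves (i) for every $\lambda\ge0$.

If $\theta>1$, then every admissible set, including the ball, satisfies $\delta+\theta\iota>\delta+\iota\ge1$. Thus $\F_{0,Q}(E)>8\pi$, and (ii) follows from \eqref{shell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The function $\kappa$ is continuous and $\kappa(0)=\kappa(1)=1$. So $\kappa(p)>\sqrt{1-\delta_0^2}$ when $p$ is close to $0$ or to $1$. For such $p$, inequality \eqref{key} follows from Proposition \ref{prop:near} if $\delta\le\delta_0$, and from Proposition \ref{prop:far} if $\delta_0<\delta<1$. It is trivial if $\delta\ge1$. The previous proof then applies unchanged.

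Now let $p\in(0,1)$ be arbitrary and $\theta\le\delta_0$. If $0<\delta\le\delta_0$, then \eqref{final} holds by Proposition \ref{prop:near}. If $\delta>\delta_0$, the left-hand side of \eqref{final} exceeds $\delta-\theta>0$. This gives the conclusion of (i) for $Q\le\sqrt{\delta_0}\,Q_*$.

Finally, $\kappa$ is log-convex and symmetric about $1/2$, so
\[
\kappa\ge\kappa(1/2)=\frac{2\,\Gamma(5/4)^2}{\sqrt\pi}>0.927>1.04^{-2}.
\]
If $Q\ge1.04\,Q_*$, Proposition \ref{prop:far} therefore gives $\theta\iota>1-\delta$ for $\delta<1$, and the same is obvious for $\delta\ge1$. Hence $\F_{0,Q}(E)>8\pi$ for every admissible $E$, and we conclude by \eqref{shell}.
\end{proof}

\end{document}
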